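# A sharp Berry–Esseen theorem for the KPZ fixed point limit of time-inhomogeneous TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run continuous-time, Bernoulli and geometric TASEP steps in any order, with any time-dependent parameters. We attach an explicit clock $T$ to this evolution and prove that the multipoint distributions of the rescaled height are within $CT^{-1/3}$ of those of the KPZ fixed point. The constant does not depend on the parameters, on the regularity of the initial data, or on the number of observation points. The rate is optimal. It follows that the model converges to the KPZ fixed point and to the directed landscape whenever $T\to\infty$.

## 1. Introduction

### 1.1 The model

Let $\Lambda=\{(s,y)\in\mathbb Z^2:s+y\text{ even}\}$. A *height function* is a map $h:\mathbb Z\to\mathbb Z$ with graph in $\Lambda$ and increments $\pm1$, interpolated linearly. Site $s$ is occupied if $h(s+1)-h(s)=1$. A jump from $s-1$ to $s$ lowers $h(s)$ by $2$.

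A *protocol* is a finite sequence of independent steps of the three kinds studied by Arai [A1]. Each discrete step has its own parameter $\alpha\in(0,1)$ and uses independent coins, indexed by $\mathbb Z$, with success probability $\alpha$.

- **Bernoulli step** (sequential update). $h(s)$ drops by $2$ if, for some $r\ge s$, sites $s-1,\dots,r-1$ are occupied, $r$ is empty, and coins $s,\dots,r$ succeed.
- **Geometric step** (parallel update). $h(s)$ drops by $2$ if, for some $r<s$, site $r$ is occupied, sites $r+1,\dots,s$ are empty, and coins $r+1,\dots,s$ succeed.
- **Continuous step.** Rate-one TASEP runs for a time $t$, driven by a Poisson clock at each $s$.

With common coins and clocks, the evolution commutes with adding even constants. It is *monotone*: if $h\le h'$, $h(s)=h'(s)$ and $h'(s)$ drops, then so does $h(s)$. It is also *local*: almost surely, the final height on a bounded interval depends only on the initial height on a random bounded interval.

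Assign the following data to each step.

| step | factor of $\varphi(w)$ | $\theta$ | $d$ |
|---|---|---|---|
| Bernoulli | $1-\alpha+\alpha w$ | $\alpha/(2-\alpha)$ | $\alpha/(2-\alpha)$ |
| geometric | $(1-\alpha)/(1-\alpha w)$ | $-\alpha/(2-\alpha)$ | $\alpha/(2-\alpha)$ |
| continuous | $e^{t(w-1)}$ | $0$ | $t/2$ |

Let $\varphi$ be the product of the factors. Summing over the steps, put
$$H=\sum d,\qquad V=\sum d\,\theta,\qquad T=\sum d\,(1-\theta^2),\qquad \delta=T^{-1/3}.$$
A discrete step contributes $4\alpha(1-\alpha)/(2-\alpha)^3$ to $T$. If $h_0$ and $h$ are the initial and final heights, set
$$\mathfrak h_0(x)=\delta\,h_0(2\delta^{-2}x),\qquad \mathfrak h_T(x)=\delta\,[h(V+2\delta^{-2}x)+H].$$

Let UC be the space of upper semicontinuous $\mathfrak f:\mathbb R\to[-\infty,\infty)$, $\mathfrak f\not\equiv-\infty$, with a bound $\mathfrak f(x)\le A(1+|x|)$. Convergence in UC means local Hausdorff convergence of hypographs with a common $A$. Write $\mathfrak h(\cdot;\mathfrak f)$ for the KPZ fixed point at time $1$ started from $\mathfrak f$. We use two known facts.

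**(K1)** [MQR, §3] For a single continuous step of length $t\to\infty$, if $\mathfrak h_0\to\mathfrak f$ in UC, then $\mathfrak h_T\to\mathfrak h(\cdot;\mathfrak f)$ in finite-dimensional distributions.

**(K2)** [NQR, DOV] One can take $\mathfrak h(x;\mathfrak f)=\sup_y(\mathfrak f(y)+\mathcal L(y,0;x,1))$, where $\mathcal L$ is the directed landscape. This field is continuous and 1:2:3 scale invariant. Almost surely $\mathcal L(y,0;x,1)/y^2\to-1$ as $|y|\to\infty$, locally uniformly in $x$.

### 1.2 Previous results

Arai [A1] found a Fredholm determinant formula for the mixed model. He proved pointwise convergence of its kernel for one-sided data and homogeneous protocols that are purely Bernoulli or purely geometric. He left the mixed limit and trace-class convergence open. The sequel [A2] is also homogeneous and pointwise. Much more general exact formulas are in [MR1, MR2, BLSZ].

Full convergence theorems, without rates, are known for continuous-time TASEP [MQR], for homogeneous last passage and Seppäläinen–Johansson models [DV], and for ASEP and the stochastic six-vertex model [ACH]. Dauvergne and Zhang [DZ] show how to pass from the fixed point to the landscape. They note that trace-class convergence has not been shown for the TASEP variants above. One-point limits with inhomogeneous parameters go back to [GTW].

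The rates and finite-time corrections that I know of concern special initial data, such as step and flat [EK, FF]. I know of no rate for general initial data, even for continuous-time TASEP.

### 1.3 Results

A rescaled height function is $(2/\delta)$-Lipschitz. So we compare $\mathfrak h_0$ with
$$\mathfrak f^\delta(x)=\sup_y\big(\mathfrak f(y)-2\delta^{-1}|x-y|\big).$$

**Theorem 1.** For every $A\ge1$ there is $C=C(A)$ with the following property. Take any protocol with $T\ge C$, any $\mathfrak f\in\mathrm{UC}$ with $\mathfrak f(x)\le A(1+|x|)$, and any initial height with $\varepsilon:=\sup|\mathfrak h_0-\mathfrak f^\delta|\le1$. Then for all $m\ge1$, $x_1,\dots,x_m\in[-A,A]$ and $a_1,\dots,a_m\ge-A$,
$$\Big|\mathbb P\big(\mathfrak h_T(x_l)\le a_l\ \forall l\big)-\mathbb P\big(\mathfrak h(x_l;\mathfrak f)\le a_l\ \forall l\big)\Big|\le C\,(T^{-1/3}+\varepsilon)\,e^{-\min_l a_l}.\tag{1}$$

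The rate is optimal. For each $\mathfrak f$ there are $A,c>0$ such that, for every protocol with $T\ge1$ and every $h_0$, the left side with $m=1$, $x_1=0$ is at least $cT^{-1/3}$ for some $a_1\in[-A,A]$.

For any $h_0$ obeying the growth bound one may take $\mathfrak f=\mathfrak h_0$ and $\varepsilon=0$. Conversely, every $\mathfrak f\in\mathrm{UC}$ has lattice approximations with $\varepsilon=O(T^{-1/3})$.

**Corollary 2.** For any sequence of protocols with $T\to\infty$, if $\mathfrak h_0\to\mathfrak f$ in UC, then $\mathfrak h_T\to\mathfrak h(\cdot;\mathfrak f)$ in finite-dimensional distributions.

The parameters need not have a limiting distribution, and they may approach $0$ or $1$. For example, $n$ steps with $\alpha_j=1/(j+1)$ give $T\sim\frac12\log n$. Corollary 8 gives convergence to the directed landscape. As in [A1], we work around density $1/2$.

The main new ingredient is Proposition 5. It compares random walk and Brownian motion against an arbitrary barrier, with no logarithmic loss.

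## 2. An exact formula

The first lemma is a cumulative form of the Schütz-type formulas in [Sc, DW, A1].

**Lemma 3.** Start $N$ particles at the sites $q_i-i$, where $q_1\ge\dots\ge q_N$. Let $\hat q_i-i$ be their final sites. For integers $r_1\ge\dots\ge r_N$,
$$\mathbb P(\hat q_i\ge r_i\ \forall i)=\det\Big[\frac1{2\pi\mathrm i}\oint\varphi(w)(w-1)^{i-j-1}w^{q_j-r_i}\,dw\Big]_{i,j\le N}.$$
The contour encloses $0$ and $1$ but no pole of $\varphi$.

*Proof.* First take the empty protocol, $\varphi=1$. If $q\ge r$, the matrix is unitriangular. If $q_k<r_k$, the entries with $i\le k\le j$ vanish, so the determinant is zero.

Now add one step at the end. Write $R_i(r_i)$ for row $i$, and note that $R_i(n-1)-R_i(n)=R_{i+1}(n)$.

A Bernoulli step gives $\hat q_i^{\rm new}=\min(\hat q_i+\xi_i,\hat q_{i-1}^{\rm new})$ with independent Bernoulli $\xi_i$. The new event is $\hat q\ge r-\xi$. Replacing adjacent entries $(n-1,n)$ of $r-\xi$ by $(n,n)$ changes neither the event nor the determinant. Finitely many such replacements order the vector, so the formula holds for $r-\xi$. Averaging row by row multiplies $\varphi$ by $1-\alpha+\alpha w$.

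A geometric step gives $\hat q_i^{\rm new}=\min(\hat q_i+\xi_i,\hat q_{i-1})$ with independent geometric $\xi_i$. The new event is $\hat q_i\ge\max(r_i-\xi_i,r_{i+1})$ for all $i$, where $r_{N+1}=-\infty$. By memorylessness, the average of row $i$ is
$$R_i^{\rm new}(r_i)-\alpha^{r_i-r_{i+1}}(R_i^{\rm new}-R_i)(r_{i+1}),$$
with no second term for $i=N$. Since $\varphi^{\rm new}-\varphi=\frac{\alpha}{1-\alpha}(w-1)\varphi^{\rm new}$, the second term is a multiple of $R^{\rm new}_{i+1}(r_{i+1})$. Row operations remove it.

A continuous step is a limit of $n$ Bernoulli steps with $\alpha=t/n$. ∎

Let $G(z,z')$ be the probability that the graph of a simple random walk started at $z\in\Lambda$ visits $z'$. Suppose $D\subset\Lambda$ meets finitely many columns. Then $G|_{D\times D}$ is the identity plus a nilpotent matrix. Its inverse $C_D$ has bounded entries, which vanish unless $|y'-y|\le s'-s$. By the strong Markov property,
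$$(GC_D)(z,\cdot)\text{ is the first-entrance law in }D,\qquad (GC_DG)(z,z')=\mathbb P_z(\text{visit }D,\text{ then }z').\tag{2}$$
Visits at the endpoints count.

For $z=(s,y)$ put $p(z)=(s+y)/2$, $q(z)=(s-y)/2$, and
$$e_w(z)=(2-2w)^{p(z)}(2w)^{q(z)},\qquad \chi_D(v,u)=\sum_{z,z'\in D}e_v(-z)\,C_D(z,z')\,e_u(z').$$
The function $e_w$ is a martingale along the walk. Using small positively oriented circles about $0$ and $1$, define
$$\langle g\rangle_0=\oint_0\frac{g(w)\,dw}{2\pi\mathrm i\,w(1-w)},\qquad \langle g\rangle_1=-\oint_1\frac{g(w)\,dw}{2\pi\mathrm i\,w(1-w)}.$$

Let $F$ be a nonempty finite union of downward rays $\{(s_l,y)\in\Lambda:y\le y_l\}$. Its *envelope* is $f(s)=\max_l(y_l-|s-s_l|)$. Let $E$ be a nonempty finite union of upward rays. The series $\chi_F(v,u)$ and $\chi_E(u,v)$ converge geometrically and are analytic in
$$\operatorname{Re}u<\tfrac12<\operatorname{Re}v,\qquad u\ne0,\quad v\ne1.\tag{3}$$

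**Proposition 4.** If $h_0=f$, the probability that the final graph avoids $E$ is $\det(I-K)$. Here $K$ is the finite-rank kernel
$$K(u,u')=\big\langle\chi_E(u,v)\,\varphi(v)^{-1}\chi_F(v,u')\big\rangle_1\,\varphi(u'),$$
acting by integration against $\langle\cdot\rangle_0$.

Encoding initial data by a reproducing kernel is due to Liu [Li]. Expressing that kernel through hitting probabilities is due to Liao and Liu [LL], following [MQR]. We use the device at both ends.

*Proof.* Let $g$ be the largest height function whose epigraph contains $E$. The event is $h<g$. Put $p_+=\max_Fp$ and $p_-=\min_Ep$.

For $p_-\le p\le p_+$, let $z_p$ be the leftmost point of the graph of $f$ with $p(z_p)=p$. Let $z_p'$ be the rightmost such point of the graph of $g$. Particles are up-steps of the graph, and a jump preserves $p$ and increases $q$. So $h<g$ says that, for each such $p$, the up-step ending at level $p$ finishes with $q>q(z'_p)$.

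Apply Lemma 3 and split the integral into its residues. The residue at $1$ is a unitriangular matrix. After rescaling rows and columns, the probability is $\det(I-L^{-1}R)$, where
$$L_{pp'}=\langle\varphi\, e_w(z_p-z'_{p'})\rangle_1,\qquad R_{pp'}=\langle\varphi\, e_w(z_p-z'_{p'})\rangle_0 .$$
If $p_->p_+$, the matrices are empty and the probability is $1$.

The binomial theorem gives $\langle e_v(z-z')\rangle_1=G(z,z')$, unless $p(z')\ge p(z)$ and $q(z')<q(z)$. When $z=z_p$, these exceptional points $z'$ lie strictly above $f$, so they are not in $F$. Also, the walk from $z_p$ enters $F$ no later than the next peak of $f$. Hence (2) and optional stopping give the first identity below. The second follows by the reflection $z\mapsto-z$.
$$\langle e_v(z_p)\chi_F(v,u)\rangle_1=e_u(z_p),\qquad \langle\chi_E(u,v)e_v(-z_p')\rangle_1=e_u(-z'_p).\tag{4}$$

Let $\mathcal O$ denote the analytic germs at $v=1$. For $g_1\in(1-v)^{p_-}\mathcal O$ and $g_2\in(1-v)^{-p_+}\mathcal O$,
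$$\langle g_1\varphi^{-1}g_2\rangle_1=\sum_{p,p'}\langle g_1e_v(-z'_{p'})\rangle_1\,(L^{-1})_{p'p}\,\langle e_v(z_p)g_2\rangle_1 .$$
Indeed, both sides vanish for $g_1\in(1-v)^{p_++1}\mathcal O$. They agree on the functions $g_1=\varphi\,e_v(z_p)$, which span the quotient.

Take $g_1=\chi_E(u,\cdot)$ and $g_2=\chi_F(\cdot,u')$. By (4),
$$K(u,u')=\sum_{p,p'}e_u(-z'_{p'})(L^{-1})_{p'p}\,e_{u'}(z_p)\varphi(u').$$
Therefore $\det(I-K)=\det(I-L^{-1}R)$. ∎

## 3. Random walk against an arbitrary barrier

Notation in this section is local. Let $S$ be a linearly interpolated simple random walk and $B$ a standard Brownian motion, both started at $0$.

**Proposition 5.** Let $n\in\mathbb N$, let $\mathcal T\subset[0,n]$ be finite and nonempty, and let $b:\mathcal T\to\mathbb R$ be arbitrary. Put $M(\omega)=\max_{t\in\mathcal T}(b(t)-\omega(t))$. Suppose the partial derivatives of $\Theta\in C^4(\mathbb R^2;\mathbb C)$ of order $r$ are bounded by $\kappa^r$, for $1\le r\le4$. Then, with an absolute constant $C$,
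$$|\mathbb E\,\Theta(M(S),S(n))-\mathbb E\,\Theta(M(B),B(n))|\le C(\kappa+n\kappa^4).$$

In particular, $|\mathbb EM(S)-\mathbb EM(B)|\le C$ for every barrier. The coupling of [KMT] would lose a factor $\log n$, and Nagaev's estimate [Na] needs a barrier that is Lipschitz on the diffusive scale. We use Lindeberg's method with an added Gaussian and a self-bounding inequality, in the spirit of Bolthausen [Bo].

*Proof.* Take $S$, $B$ and a centred Gaussian $N$ to be independent. The variance $\ell\ge1$ of $N$ is chosen in Step 2. Fix $K>0$. For integers $0\le k\le n$ and $j\ge0$, define
$$W_k(t)=S(k)+N+B(t)-B(k)\qquad(t\ge k),$$
$$L_k=(-K)\vee\max_{t<k}\big(b(t)-S(\lfloor t\rfloor)\big),\qquad R_{k,j}=\max_{t\ge k+j}\big(b(t)-W_k(t)\big).$$
Maxima are over $t\in\mathcal T$, and $\max\emptyset=-\infty$. For $k<n$ put
$$\rho_{k,j}(r)=\mathbb P(R_{k,j}-L_k>r)-\mathbb P(R_{k,j+1}-L_{k+1}>r)\ge0,$$
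$$X=\sup_{j,r}\sum_{k<n}\rho_{k,j}(r)\le n.$$

For fixed $k<n$, let $\gamma=B(k+1)-B(k)$ and $\xi=S(k+1)-S(k)$. Their first three moments agree. By Taylor's formula, there is a fixed finite measure $\varpi$ such that
$$|\mathbb E\Phi(\gamma)-\mathbb E\Phi(\xi)|\le\int|\Phi^{(4)}|\,d\varpi\tag{5}$$
whenever $\Phi^{(4)}$ is bounded. Put
$$Y=W_k(n)-\gamma,\qquad Z_i=R_{k,i}+\gamma-L_{k+1}\quad(i\ge1).$$
The family $(L_{k+1},Y,Z_1,Z_2,\dots)$ is independent of $(\gamma,\xi)$.

*Step 1: a derivative bound.* For bounded $\Xi$ set
$$J_{k,j}[\Xi](x)=\mathbb E\big[\Xi(L_{k+1},Y+x);\,Z_{j+1}>x\big].$$
We claim that, for $0\le p\le4$ and with $C$ independent of $\ell$,
$$\sup_x\sum_{k<n}\big|J_{k,j}[\Xi]^{(p)}(x)\big|\le C\|\Xi\|_\infty X\sum_{i=1}^n(\ell+i-1)^{-p/2}.\tag{6}$$

Split $\{Z_{j+1}>x\}$ into the events $\{Z_{i+1}\le x<Z_i\}$, for $j<i\le n-k$. The Gaussian $\Gamma=N+B(k+i)-B(k+1)$ has variance $v=\ell+i-1$. It is independent of $(L_{k+1},Y-\Gamma,Z_i+\Gamma,Z_{i+1}+\Gamma)$. So the $i$-th term has the form $g_v*\sigma$, where $g_v$ is the Gaussian density of variance $v$ and
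$$|\sigma(x)|\le\|\Xi\|_\infty\,\sigma_1(x),\qquad\sigma_1(x)=\mathbb P(Z_{i+1}+\Gamma\le x<Z_i+\Gamma).$$
Since $L_k\le L_{k+1}$,
$$g_{v+1}*\sigma_1(x)=\mathbb P(R_{k,i+1}-L_{k+1}\le x<R_{k,i}-L_{k+1})\le\rho_{k,i}(x).$$
For $v\ge1$ we have $|g_v^{(p)}|\le Cv^{-p/2}g_{2v+1}$. Thus the $p$-th derivative of the $i$-th term is bounded by $C\|\Xi\|_\infty v^{-p/2}\,g_v*\rho_{k,i}$. Summing over $k$ and $i$ proves (6).

*Step 2: $X\le2$.* Fix $j,r$ and let $\Pi_k=\mathbb P(R_{k,j}-L_k>r)$. Then
$$\Pi_k-\Pi_{k+1}=\rho_{k,j}(r)+\mathbb EJ_{k,j}[1](r+\gamma)-\mathbb EJ_{k,j}[1](r+\xi).$$
Sum over $k$, and use (5) and (6) with $p=4$. This gives $X\le1+C\ell^{-1}X$. Fix $\ell$ to be an absolute constant so large that $X\le2$.

We now pass from $U_k=\mathbb E\,\Theta(L_k\vee R_{k,0},W_k(n))$ to $U_{k+1}$ through
$$U_k'=\mathbb E\,\Theta(L_{k+1}\vee R_{k,1},W_k(n)).$$

*Step 3: from $U_k$ to $U_k'$.* Move the points $t\in\mathcal T\cap[k,k+1)$ from the right maximum to the left maximum, in increasing order. At the move of $t$, let $L$ be the current left maximum. Put
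$$c=b(t)-S(k),\quad \Gamma=N+B(t)-B(k),\quad R'=\max_{t'>t}\big(b(t')-W_k(t')\big)+\Gamma.$$
The variable $\Gamma$ has variance $v\in[\ell,\ell+1]$ and is independent of $(L,c,R')$. The pair of maxima changes from $(L,(c\vee R')-\Gamma)$ to $(L\vee c,R'-\Gamma)$.

The overall maximum therefore decreases by $\Delta(\Gamma)$, where $\Delta(0)=0$ and $\Delta'=-\mathbf 1_I$ almost everywhere, with
$$I=\big[R'-(L\vee c),\ (c\vee R')-L\big).$$
Since $\mathbb P(\Gamma>|x|)\le Cg_v(x)$,
$$\mathbb E|\Delta(\Gamma)|=\mathbb E\int_I\mathbb P(\Gamma>|x|)\,dx\le C\,\mathbb P(\Gamma\in I).$$
Now $\mathbb P(\Gamma\in I)$ is exactly the amount by which this move lowers the probability that the right maximum exceeds the left one. Summing over the moves gives $|U_k-U'_k|\le C\kappa\rho_{k,0}(0)$. By Step 2, $\sum_k|U_k-U_k'|\le C\kappa$.

*Step 4: from $U_k'$ to $U_{k+1}$.* Define
$$\Phi_k[\Xi](x)=\mathbb E\,\Xi(L_{k+1}+(Z_1-x)^+,Y+x),\qquad\Psi_k[\Xi](x)=\mathbb E\,\Xi(L_{k+1},Y+x).$$
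Then $U_k'=\mathbb E\Phi_k[\Theta](\gamma)$ and $U_{k+1}=\mathbb E\Phi_k[\Theta](\xi)$. With $D=\partial_2-\partial_1$, differentiation gives
$$\Phi_k[\Xi]'=\Phi_k[D\Xi]+(\Psi_k-J_{k,0})[\partial_1\Xi].$$
Iterating,
$$\Phi_k[\Theta]^{(4)}=\Phi_k[D^4\Theta]+\sum_{p=0}^3(\Psi_k-J_{k,0})[\partial_1D^{3-p}\Theta]^{(p)}.$$
The $\Phi_k$ and $\Psi_k$ terms on the right are $O(\kappa^4)$. Use (5), (6) and $\kappa^{3-p}i^{-p/2}\le\kappa^3+i^{-3/2}$ to get
$$\sum_k|U'_k-U_{k+1}|\le Cn\kappa^4+C\sum_{p=0}^3\sum_{i=1}^n\kappa^{4-p}i^{-p/2}\le C(\kappa+n\kappa^4).$$

Finally, $U_0$ and $U_n$ are within $C\kappa$ of the two expectations in the statement, with $M$ replaced by $M\vee(-K)$. Let $K\to\infty$. ∎

## 4. Discrete and Brownian hitting forms

A *comb* $\mathfrak c$ is a finite nonempty set of *teeth* $(x_l,b_l)\in\mathbb R^2$. We identify it with the smallest UC function satisfying $\mathfrak c(x_l)\ge b_l$ for all $l$.

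Let $0<\delta\le1$ and $\tau=\delta^2/2$. Embed $\Lambda$ in the $(x,\eta)$-plane by $(s,y)\mapsto(\tau s,\delta y)$, followed by any translation. A *discretization* $F$ of $\mathfrak c$ has one downward ray for each tooth, with tip in $(x_l-\tau,x_l]\times[b_l-3\delta,b_l+3\delta]$.

For smooth $\psi$ supported in a strip $|x-i|\le1$, and a chosen centre $\beta\in\mathbb R$, put
$$\|\psi\|=\max_{|n|\le6}\ \sup_{x,\eta}\ e^{|\eta-\beta|}|\partial^n\psi(x,\eta)|.$$
Let $\psi'$ be a second such function, with strip $|x-j|\le1$ and its own centre. Set $\sigma=(\partial_x-\partial_\eta^2)\psi$ and $\sigma'=(-\partial_x-\partial_\eta^2)\psi'$.

Let $\mathbf E$ integrate over paths $\omega=\eta+B$, where $\eta$ has Lebesgue measure and $B$ is a two-sided Brownian motion of variance $2$. Let $\mathrm{Hit}\,I$ be the event that $\omega(x_l)\le b_l$ for some $x_l\in I$. Define
$$\mathcal C^\delta_{\mathfrak c}(\psi,\psi')=2\delta\sum_{z,z'\in F}\psi(z)C_F(z,z')\psi'(z'),$$
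$$\mathcal C^0_{\mathfrak c}(\psi,\psi')=\mathbf E\iint_{x\le x'}\sigma(x,\omega(x))\,\sigma'(x',\omega(x'))\,\mathbf 1_{\mathrm{Hit}[x,x']}\,dx\,dx'.$$

**Proposition 6.** Both forms vanish if $i>j+2$. With an absolute constant $C$,
$$|\mathcal C_{\mathfrak c}^0|\le C\|\psi\|\|\psi'\|,\qquad|\mathcal C_{\mathfrak c}^\delta-\mathcal C_{\mathfrak c}^0|\le C\delta(1+|i-j|)\|\psi\|\|\psi'\|.$$

*Proof.* The vanishing and the first bound follow from the definitions. For the second bound, normalize both norms to $1$.

Let $P$ be the one-step kernel of the walk on $\Lambda$. Then $\psi=\psi(I-P)G$ and $\psi'=G(I-P)\psi'$. Taylor's formula gives
$$\psi(I-P)=\tau\big(\sigma+O(\delta^2e^{-|\eta-\beta|})\big),$$
with support in $|x-i|\le2$. The same holds for $(I-P)\psi'$ and $\sigma'$.

By (2), $\mathcal C^\delta_{\mathfrak c}$ is thus a sum over $O(\tau^{-2})$ pairs of lattice columns $x\le x'$. Each term involves a walk from column $x$ to column $x'$ that hits $F$. Fix such a pair and put
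$$n=\frac{x'-x}\tau+1,\qquad \mathcal M=\max_{x_l\in[x,x'+\tau)}\Big(b_l-\delta S\Big(\frac{x_l-x}\tau\Big)\Big).$$
Pairs containing no tooth contribute zero. Otherwise, the walk hits $F$ exactly when its starting height is at most a threshold that lies within $4\delta$ of $\mathcal M$. The sum over starting heights is a Riemann sum of mesh $2\delta$. So the pair contributes
$$\tau^2\big[\mathbb E\,\Theta(\mathcal M,\delta S(n))+O(\delta)\big],\qquad \Theta(m,y)=\int_{-\infty}^m\sigma(x,\eta)\sigma'(x',\eta+y)\,d\eta.$$

The derivatives of $\Theta$ of orders $1$ to $4$ are bounded by an absolute constant. Apply Proposition 5 with $\kappa=C\delta$ and $n\le C\delta^{-2}(1+|i-j|)$. Up to the allowed error, $\mathcal C^\delta_{\mathfrak c}$ equals
$$\tau^2\sum_{x\le x'}\mathbf E\big[\sigma(x,\omega(x))\,\sigma'(x',\omega(x'+\tau))\,\mathbf 1_{\mathrm{Hit}[x,x'+\tau)}\big].$$

Compare each term with the integral over the cell $[x,x+\tau)\times[x',x'+\tau)$. Moving the time arguments in the two smooth factors within the cell costs $O(\sqrt\tau)=O(\delta)$ in total.

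The indicators can differ only if $\mathrm{Hit}[x,x'+\tau)$ occurs and $\mathrm{Hit}[x+\tau,x')$ does not. For a fixed path, this happens in at most one cell on each line $x+x'=\text{const}$, because those intervals are nested. There are $O(\tau^{-1})$ such lines. The cost is at most $C\tau\,\mathbf E\sup_x|\sigma(x,\omega(x))|\le C\tau$. ∎

## 5. Contours that work for every protocol

For $\theta\in[-1,1]$ let
$$F_\theta(\zeta)=\int_0^\zeta\frac{\tanh^2z}{1-\theta\tanh z}\,dz.$$
Differentiation shows that
$$\theta(1-\theta^2)F_\theta(\zeta)=\log(1-\theta\tanh\zeta)+\theta\zeta+\theta^2\log\cosh\zeta.\tag{7}$$
Also $F_0(\zeta)=\zeta-\tanh\zeta$ and $-F_\theta(-\zeta)=F_{-\theta}(\zeta)$. Hence, with principal branches,
$$\Omega(\zeta):=\frac{\varphi\big(\tfrac12(1-\tanh\zeta)\big)}{\varphi(1/2)}\,e^{H\zeta}\cosh^V\!\zeta=\exp\Big(\sum d\,(1-\theta^2)F_\theta(\zeta)\Big).$$
Define
$$U_\delta(\lambda)=\Omega(\delta\lambda),\qquad \tilde U_\delta(\lambda)=1/\Omega(-\delta\lambda),\qquad Q_\delta(\lambda)=2\delta^{-2}\log\cosh(\delta\lambda).$$
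Both $U_\delta$ and $\tilde U_\delta$ have the form $\exp(\delta^{-3}\bar F(\delta\lambda))$, with $\bar F$ a convex combination of functions $F_\theta$. Set $U_0=\tilde U_0=e^{\lambda^3/3}$ and $Q_0=\lambda^2$.

**Lemma 7.** There are absolute constants $c_0,C_0>0$ with the following property. For each $k\ge1$ and $0\le\delta\le\delta_0(k)$ there are two contours $\Gamma_\pm^\delta$. They are uniformly Lipschitz graphs over $r=\operatorname{Im}\lambda$, $|r|\le\pi/(2\delta)$, symmetric about the real axis. The contour $\Gamma^\delta_-$ does not depend on $k$. With $k_+=k$ and $k_-=1$, the following hold for every protocol.

- **(a)** On $\Gamma^\delta_\pm$: $\operatorname{Re}\lambda\ge1$, $|\lambda|\le k_\pm+3|r|$, $|Q_\delta|\le C_0|\lambda|^2$, and $|U_\delta|,|\tilde U_\delta|\le C_ke^{-c_0|r|^3}$.
- **(b)** On $\Gamma_+^\delta$: $\operatorname{Re}Q_\delta\ge\frac k2\operatorname{Re}\lambda$. On $\Gamma_-^\delta$: $\operatorname{Re}Q_\delta\le C_0-c_0r^2$.
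- **(c)** For $|r|\le\delta^{-1/4}$, $\Gamma^\delta_\pm$ coincides with $\Gamma^0_\pm$. There $Q_\delta-Q_0$, $U_\delta/U_0-1$ and $\tilde U_\delta/U_0-1$ are $O_k(\delta|\lambda|^4)$.

*Proof.* Write $\zeta=t+\mathrm ib$ with $t>0$ and $|b|\le\pi/2$. Let $t_*(b)=\operatorname{arsinh}|\sin b|$, which lies in $[|b|/2,|b|]$. Then
$$|\cosh\zeta|^2=1+\sinh(t-t_*)\sinh(t+t_*).\tag{8}$$
On the curve $t=t_*(b)$, $0<b<\pi/2$, we have $\log\cosh\zeta=\mathrm i\vartheta$. Here $\vartheta$ increases with $b$, since $\tan\vartheta=\tanh t_*\tan b$. Along this curve,
$$\frac{d}{d\vartheta}\operatorname{Re}F_\theta=-\frac{\operatorname{Im}\tanh\zeta}{|1-\theta\tanh\zeta|^2}<0 .$$
So $\operatorname{Re}F_\theta<0$ on the curve for $0<|b|\le\pi/2$, simultaneously for all $\theta\in[-1,1]$.

The map $(\theta,\zeta)\mapsto\operatorname{Re}F_\theta(\zeta)$ is continuous into $[-\infty,\infty)$. Indeed, its only singular points have $|b|=\pi/2$ and $\theta=\tanh t\in(0,1)$, and there (7) applies. Near $0$ we have $F_\theta=\zeta^3/3+O(|\zeta|^4)$ uniformly in $\theta$, and $t_*(b)\sim|b|$. By this expansion and compactness, there are $\nu\in(0,1/20)$ and $c>0$ such that
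$$\operatorname{Re}F_\theta(t+\mathrm ib)\le-c|b|^3\quad\text{whenever }|t-t_*(b)|\le3\nu|b|,\ |\theta|\le1.\tag{9}$$

Choose an even Lipschitz function $\gamma$ with $\gamma(b)=|b|$ near $0$ and $|\gamma-t_*|\le\nu|b|/2$. Parametrize $\Gamma^\delta_\pm$ by
$$\lambda(r)=k_\pm+\delta^{-1}\gamma(\delta r)\pm\nu|r|+\mathrm ir.$$
For $\delta=0$, replace $\delta^{-1}\gamma(\delta r)$ by $|r|$. In that case (a) and (b) are elementary.

Let $\delta>0$ and $\zeta=\delta\lambda$. The bounds on $\lambda$ are immediate. The bound on $|Q_\delta|$ holds because $\zeta$ stays bounded and away from $\pm\mathrm i\pi/2$. The bounds on $U_\delta,\tilde U_\delta$ follow from (9) when $|r|\ge k/\nu$, and from the Taylor expansion otherwise. The Taylor expansion also gives (c).

On $\Gamma_+^\delta$ we have $t-t_*\ge\delta k$. For small $\delta$, (8) gives $\operatorname{Re}Q_\delta\ge\delta^{-2}\log(1+\delta kt)\ge\frac k2\operatorname{Re}\lambda$.

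On $\Gamma^\delta_-$, for $|r|\ge4/\nu$, we have $t-t_*\le-\nu|b|/4$. So (8) gives $\operatorname{Re}Q_\delta\le-\nu r^2/8$. For smaller $|r|$ use (a). ∎

## 6. Proof of Theorem 1

From now on constants depend only on $A$, and $\delta$ is small in terms of $A$. In Steps 1–4, $\mathfrak f$ is a comb and $h_0$ is the envelope of a discretization $F$ of it, for the untranslated embedding.

**Step 1: change of variables.** Let $a=\min_la_l$, and let $\mathfrak g$ be the comb with teeth $(x_l,a-a_l)$. Let $E$ consist of upward rays with tips $(s_l,y_l)\in\Lambda$, where
$$s_l=\lfloor V+x_l/\tau\rfloor,\qquad|\delta(y_l+H)-a_l|\le3\delta.$$
Under $(s,y)\mapsto(\tau(s-V),\,a-\delta(y+H))$, the set $E$ is a discretization of $\mathfrak g$. This reflection preserves $G$.

Since $h$ is $1$-Lipschitz, the event $\{\mathfrak h_T(x_l)\le a_l\ \forall l\}$ lies between the events of avoiding two such sets $E$. So it suffices to estimate the determinant in Proposition 4 for every such $E$.

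Choose a smooth $\varrho$ supported in $[-1,1]$ with $\sum_{i\in\mathbb Z}\varrho(x-i)=1$. Choose a smooth $\varkappa$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. With centres $\beta_i=A(|i|+4)$, define for $\delta\ge0$
$$\psi^\delta_{i,\mu}=\varrho(x-i)\varkappa(\eta-\beta_i)e^{\mu\eta+xQ_\delta(\mu)},\qquad \psi'^{\,\delta}_{j,\lambda}=\varrho(x-j)\varkappa(\eta-\beta_j)e^{\lambda\eta-xQ_\delta(\lambda)}.$$
On both discretized combs, the factor $\varkappa$ equals $1$ wherever the factor $\varrho$ is nonzero.

Substitute $u=(1-\tanh\delta\lambda)/2$ and $v=(1+\tanh\delta\mu)/2$. Each $\Gamma^\delta_\pm$ becomes a closed loop around $u=0$, or around $v=1$, inside the domain (3). There $\varphi(u)$ and $1/\varphi(v)$ are analytic. The two brackets become $2\delta\int d\lambda/2\pi\mathrm i$ and $2\delta\int d\mu/2\pi\mathrm i$, oriented upwards. Moreover
$$e_u(s,y)=e^{\delta\lambda y}\cosh^{-s}(\delta\lambda),\qquad e_v(s,y)=e^{-\delta\mu y}\cosh^{-s}(\delta\mu).$$
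It follows that
$$2\delta\chi_F(v,u)=\sum_{i,j}\mathcal C^\delta_{\mathfrak f}(\psi^\delta_{i,\mu},\psi'^{\,\delta}_{j,\lambda}),\qquad 2\delta\frac{\varphi(u)}{\varphi(v)}\chi_E(u,v)=W_\delta(\lambda)Y_\delta(\lambda,\mu)\tilde W_\delta(\mu),\tag{10}$$
where
$$Y_\delta(\lambda,\mu)=\sum_{|i|,|j|\le A+2}\mathcal C_{\mathfrak g}^\delta(\psi^\delta_{i,\lambda},\psi'^{\,\delta}_{j,\mu}),\qquad W_\delta=e^{-a\lambda}U_\delta(\lambda),\qquad\tilde W_\delta=e^{-a\mu}\tilde U_\delta(\mu).$$

Each term of the first sum in (10) is separately analytic in (3), so it may be given its own contours. Use $\mu\in\Gamma_+^\delta$ if $i<0$, and $\mu\in\Gamma^\delta_-$ otherwise. Use $\lambda\in\Gamma_+^\delta$ if $j>0$, and $\lambda\in\Gamma_-^\delta$ otherwise.

On the disjoint union $\Gamma^\delta=\Gamma_+^\delta\sqcup\Gamma_-^\delta$, let $X_\delta(\mu,\lambda)$ be the sum of the terms assigned to the components containing $\mu$ and $\lambda$. With kernels integrated against $d\lambda/2\pi\mathrm i$, define
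$$D_\delta(a)=\det\big(I-Y_\delta\tilde W_\delta X_\delta W_\delta\big)_{L^2(\Gamma^\delta)}.$$
This definition also makes sense for $\delta=0$, by the bounds below. For $\delta>0$, Cauchy's theorem shows that each power of this operator has the same trace as the corresponding power of $K$. Hence $D_\delta(a)=\det(I-K)$.

**Step 2: summing the blocks.** By Lemma 7 there is $K_0=K_0(A)\ge0$ such that $A\operatorname{Re}\lambda+\operatorname{Re}Q_\delta\le K_0$ on $\Gamma^\delta_-$. Choose $k=2(A+K_0+1)$. Then $A\operatorname{Re}\lambda-\operatorname{Re}Q_\delta\le-K_0-1$ on $\Gamma_+^\delta$.

Since $\operatorname{Re}\mu\ge1$, on either contour
$$\|\psi^\delta_{i,\mu}\|\le C\exp\big(C|\mu|^2+A|i|\operatorname{Re}\mu+i\operatorname{Re}Q_\delta(\mu)\big).$$
The same holds for $\psi'^{\,\delta}_{j,\lambda}$ with $i$ replaced by $-j$. On the assigned contours this gives
$$\|\psi^\delta_{i,\mu}\|\le Ce^{C|\mu|^2}e^{K_0i-i^-},\qquad\|\psi'^{\,\delta}_{j,\lambda}\|\le Ce^{C|\lambda|^2}e^{-K_0j-j^+},$$
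where $i^-=\max(-i,0)$ and $j^+=\max(j,0)$. Only pairs with $i\le j+2$ contribute. For these,
$$e^{K_0(i-j)-i^--j^+}\le Ce^{-(|i|+|j|)/2}.$$

In the range of Lemma 7(c), interpolate linearly between $Q_\delta$ and $Q_0$. This preserves the inequalities used above. It shows that $\|\psi^\delta_{i,\mu}-\psi^0_{i,\mu}\|$ obeys the same bound with an extra factor $\delta(1+|i|)$, and likewise for $\psi'$.

Now apply Proposition 6 and sum over $i,j$. Writing $r,r'$ for the imaginary parts of the two arguments, we obtain
$$|X_\delta|+|Y_\delta|\le Ce^{C(r^2+r'^2)}\qquad(\delta\ge0),\tag{11}$$
$$|X_\delta-X_0|+|Y_\delta-Y_0|\le C\delta e^{C(r^2+r'^2)}\qquad(|r|,|r'|\le\delta^{-1/4}).\tag{12}$$
The constants do not depend on the number or spacing of the teeth.

**Step 3: the determinants.** Parametrize $\Gamma^\delta$ by $(r,\pm)$. Absorb $\lambda'(r)/2\pi\mathrm i$ into $W_\delta$ and $\tilde W_\delta$, and extend all kernels by zero to $\mathbb R\times\{\pm\}$. Let $\mathsf m$ be multiplication by $e^{-c_0|r|^3/2}$, and put
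$$\mathsf A_\delta=\mathsf m\,Y_\delta\tilde W_\delta\,\mathsf m^{-1},\qquad\mathsf B_\delta=\mathsf m\,X_\delta W_\delta\,\mathsf m^{-1}.$$
Then $D_\delta(a)=\det(I-\mathsf A_\delta\mathsf B_\delta)$. For $\delta=0$ we take this as the meaning of the determinant.

Since $a\ge-A$ and $\operatorname{Re}\lambda\ge1$, we have $|e^{-a\lambda}|\le e^{-a}e^{A|\lambda|}$. By (11) and Lemma 7(a), both kernels are bounded by
$$Ce^{-a}e^{-c(|r|^3+|r'|^3)}.$$
The differences $\mathsf A_\delta-\mathsf A_0$ and $\mathsf B_\delta-\mathsf B_0$ obey the same bound with an extra factor $\delta$, after decreasing $c$. For $|r|,|r'|\le\delta^{-1/4}$ this follows from (12) and Lemma 7(c). Elsewhere it follows from the cubic decay.

These are Hilbert–Schmidt bounds, so they control the products in trace norm. For trace-class operators [Si, Theorem 3.4],
$$|\det(I-\mathsf K)-\det(I-\mathsf K')|\le\|\mathsf K-\mathsf K'\|_1\,e^{1+\|\mathsf K\|_1+\|\mathsf K'\|_1}.$$
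Therefore
$$\big|\mathbb P(\mathfrak h_T(x_l)\le a_l\ \forall l)-D_0(a)\big|\le C\delta e^{-a}.\tag{13}$$

If $\mathfrak g$ is held fixed, $a$ enters $D_0$ only through the factors $e^{-a\lambda}$ and $e^{-a\mu}$. The same estimates give
$$|D_0(a')-D_0(a)|\le C(a'-a)e^{-a}\qquad(a'\ge a\ge-A).\tag{14}$$

**Step 4: identifying the limit.** The quantity $D_0(a)$ does not depend on the protocol. Apply (13) to continuous-time TASEP and let $\delta\to0$. The rescaled envelopes converge to $\mathfrak f$ in UC. By (K1),
$$D_0(a)=\mathbb P(\mathfrak h(x_l;\mathfrak f)\le a_l\ \forall l)$$
at continuity points, as all the $a_l$ move together with $\mathfrak g$ fixed. By (14) and right-continuity, it holds for all $a\ge-A$. This proves (1) for combs and their envelopes, with right side $C\delta e^{-a}$.

**Step 5: general initial data.** Let $\mathfrak f\in\mathrm{UC}$ satisfy the hypothesis. Choose increasing combs $\mathfrak f_n$ whose teeth together form a dense subset of the finite part of the graph of $\mathfrak f$. Discretize them by rounding down.

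The envelopes increase to a height function $f$, whose rescaling is within $3\delta$ of $\mathfrak f^\delta$ at lattice points. On each bounded interval they eventually equal $f$. By locality, the TASEP probabilities converge to those for $h_0=f$. By (K2), $\mathfrak h(x;\mathfrak f_n)\uparrow\mathfrak h(x;\mathfrak f)$, so the fixed point probabilities converge too.

Thus (1) holds for $h_0=f$, with right side $C\delta e^{-a}$. The bound (14) also passes to the limit.

Apply this, with $A+2$ in place of $A$, to $\mathfrak f\pm(\varepsilon+3\delta)$. The two resulting height functions lie above and below the given $h_0$. By monotonicity they bound the TASEP probability on both sides. Adding a constant to $\mathfrak f$ adds it to $\mathfrak h(\cdot;\mathfrak f)$. So, by (14), the fixed point probabilities change by at most $C(\varepsilon+\delta)e^{-a}$. This proves (1).

**Step 6: optimality.** By (14), $\mathfrak h(0;\mathfrak f)$ has a continuous distribution function. Choose $A$ so that $[-A,A]$ has probability at least $1/2$.

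The variable $\mathfrak h_T(0)$ takes values in at most two cosets of $2\delta\mathbb Z$. These cut $[-A,A]$ into $O(1/\delta)$ intervals. On one of them the limiting distribution function increases by at least $c\delta$. The discrete distribution function is constant on its interior. So the two differ by at least $c\delta/3$ somewhere. ∎

## 7. Consequences

*Proof of Corollary 2.* Apply Theorem 1 with $\mathfrak h_0$ as the continuum initial datum. By (K2), convergence $\mathfrak h_0\to\mathfrak f$ in UC implies $\mathfrak h(\cdot;\mathfrak h_0)\to\mathfrak h(\cdot;\mathfrak f)$ locally uniformly, almost surely. The same argument allows observation points that vary along the sequence and converge. ∎

Now take protocols with $T\to\infty$. For $0<t<1$, let *moment $t$* be the first moment at which the accumulated clock reaches $tT$, splitting a continuous step if necessary. The overshoot is less than $1$. Let $H(t)$ and $V(t)$ be the accumulated values of $H$ and $V$.

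Given a comb $\mathfrak f$, start at moment $s$ from the envelope of a discretization of $\mathfrak f$, in the frame centred at $(V(s),-H(s))$. If $h$ is the height at moment $t$, put
$$\mathcal K^T_{s,t}\mathfrak f(x)=\delta\,[h(V(t)+2\delta^{-2}x)+H(t)].$$
All these evolutions use the same coins and clocks.

**Corollary 8.** As $T\to\infty$,
$$\mathcal K^T_{s,t}\mathfrak f(x)\ \Longrightarrow\ \max_y\big(\mathfrak f(y)+\mathcal L(y,s;x,t)\big),$$
jointly over rational $0<s<t<1$, rational $x$, and combs with rational teeth. Single teeth give the directed landscape itself.

*Proof.* We use [DZ, Theorem 1.3 and Remark 1.4]. It says that random operators $\mathcal K_{s,t}$ on rational combs are given by the displayed formula, for a directed landscape $\mathcal L$, provided that:

1. $\mathcal K_{s,t}\mathfrak f$ has the law of the KPZ fixed point at time $t-s$ started from $\mathfrak f$;
2. operators for disjoint time intervals are independent;
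3. $\mathcal K_{s,t}(\mathfrak f+c)=\mathcal K_{s,t}\mathfrak f+c$ for rational $c$;
4. for $s\le r<t$, $\mathfrak g\le\mathcal K_{s,r}\mathfrak f$ implies $\mathcal K_{r,t}\mathfrak g\le\mathcal K_{s,t}\mathfrak f$.

The protocol between moments $s$ and $t$ has clock $(t-s)T+O(1)$. Translate by a point of $\Lambda$ within $O(1)$ of $(V(s),-H(s))$. Corollary 2 and scale invariance then show that the finite-dimensional distributions of $\mathcal K^T_{s,t}\mathfrak f$ converge to those required in condition 1.

So the countable family is tight. Take any subsequential limit, realized almost surely. Extend it continuously in $x$, and let $\mathcal K_{s,s}$ be the identity. Conditions 1 and 2 hold. Condition 3 follows from monotonicity and commutation with even constants.

For condition 4, suppose $\mathfrak g\le\mathcal K_{s,r}\mathfrak f$ and let $c>0$ be rational. Eventually the discretized teeth of $\mathfrak g-c$ lie below the height at moment $r$ started from $\mathfrak f$. Hence so does their envelope. Monotonicity gives $\mathcal K_{r,t}\mathfrak g-c\le\mathcal K_{s,t}\mathfrak f$, and we let $c\downarrow0$.

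Thus every subsequential limit has the stated law. ∎
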